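\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\newcommand{\R}{\mathbb R}

\title[Uniqueness of AdS space-time]{An elementary proof of the uniqueness of AdS space-time in all dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Qing's theorem that anti-de Sitter space-time is the only strictly stationary, asymptotically AdS solution of the vacuum Einstein equations with negative cosmological constant. The proof works in every dimension and needs no spin structure. It uses no positive mass theorem. The sign of the mass comes from the maximum principle, applied to the gradient of an eigenfunction modelled on a linear coordinate.
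\end{abstract}

\maketitle

\section{Introduction}

Anti-de Sitter space-time is regarded as the ground state of gravity with a negative cosmological constant. One therefore expects that no other vacuum solution with the same infinity can be in equilibrium without a horizon. Boucher, Gibbons and Horowitz \cite{BGH} confirmed this in $3+1$ dimensions (see also \cite{CS}). In $n+1$ dimensions, Wang \cite{Wa1} treated static space-times whose slices are spin. Qing \cite{Q2} treated strictly stationary space-times for $3\le n\le 7$ without the spin assumption. The static case of Qing's result also appears in an addendum to \cite{Wa1}.

Each of these proofs rests on a positive mass theorem. Wang uses the spinorial theorem for asymptotically hyperbolic manifolds \cite{Wa2,CH}, and Qing uses the Schoen--Yau theorem in Miao's version for metrics with corners \cite{Mi}. A later proof by Hijazi and Montiel \cite{HM} uses the Dirac operator. The restriction on the dimension can now be lifted by quoting the recent positive mass theorems in \cite{BW,HKLZ}. One can also quote the theorem of Chang, Yang and Zhang \cite{CYZ} on Einstein fillings of $S^1\times S^{n-1}$ with a long circle, which builds on the comparison between volume and Yamabe constant in \cite{DJ,LQS}.

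The point of this paper is that none of these results is needed. Apart from the Fefferman--Graham expansion, which \cite{Wa1} and \cite{Q2} use as well, we need only the divergence theorem, the maximum principle and the solution of one linear scalar equation.

We write the anti-de Sitter metric on $\R\times\R^n$ as
\begin{equation}\label{ads}
g_{AdS}=-\cosh^2 r\,dt^2+g_H,\qquad g_H=dr^2+\sinh^2 r\,d\sigma_0,
\end{equation}
with $d\sigma_0$ the metric of the unit sphere $S^{n-1}\subset\R^n$. For $\Lambda=-n(n-1)/2$ the vacuum equations read
\begin{equation}\label{vac}
\Ric[g]=-ng .
\end{equation}
The Schwarzschild--AdS black holes solve \eqref{vac} with the same infinity. They are excluded by strict stationarity, which requires a Killing field that is time-like everywhere. The precise setting is Definition \ref{def}. We prove both theorems of \cite{Q2}, with no upper bound on $n$. The function $V$ of that paper is our $N^2$.

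\begin{theorem}\label{thm1}
Let $n\ge2$, and let $(Y^{n+1},g)$ be a strictly stationary asymptotically AdS solution of \eqref{vac}. Then it is static:
\begin{equation}\label{split}
Y=\R\times\Sigma,\qquad g=-N^2dt^2+h,
\end{equation}
the Killing field is $\partial_t$, and the function $N>0$ and the metric $h$ on $\Sigma$ satisfy
\begin{equation}\label{static}
\Delta N=nN,\qquad \Ric[h]+nh=N^{-1}\nabla^2N .
\end{equation}
Moreover $(\Sigma,h,N)$ has round infinity in the sense of Definition \ref{triple}.
\end{theorem}

As in \cite{BGH,Q2}, we follow Lichnerowicz and express the energy of the twist as a boundary integral. We do not estimate that integral. Its sign alone gives a differential inequality which forces it to vanish. So this step needs no expansion of the metric and no normal form for the Killing field.

\begin{theorem}\label{thm2}
Let $n\ge2$. Every solution $(\Sigma^n,h,N)$ of \eqref{static} with round infinity is isometric to $(\R^n,g_H,\cosh r)$. In particular, the space-time in Theorem \ref{thm1} is anti-de Sitter space-time.
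\end{theorem}

For $n\ge 3$ such a solution has an expansion
\[
h=dr^2+\sinh^2r\,\big(d\sigma_0+s^n\tau+o(s^n)\big),\qquad s=2e^{-r},
\]
and its mass is a positive multiple of $\int_{S^{n-1}}\tr\tau$. An integration by parts due to Wang \cite{Wa1} shows that the mass is negative unless $\nabla^2N=Nh$. The difficulty is to rule out negative mass. We do so pointwise.

\begin{lemma}\label{key}
For a solution of \eqref{static} with round infinity and $n\ge3$, the tensor $\tau$ is positive semidefinite at every point of $S^{n-1}$.
\end{lemma}

To see this we pass to the Riemannian Einstein metric $g_+=N^2dt^2+h$. For a unit vector $e\in\R^n$ we solve $\Delta_+v=(n+1)v$ with $v\sim\langle e,\theta\rangle\sinh r$. The function $|\nabla v|^2-v^2-1$ is subharmonic and vanishes at infinity, so it is nonpositive. Over the equator $\theta\perp e$ it equals $-s^n\tau(e,e)+o(s^n)$, which gives the lemma.

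The subharmonicity of $|\nabla v|^2-v^2$ is due to Lee \cite{L}. In \cite{Q1,BMQ} it was applied to a positive eigenfunction, in order to build a compactification to which the positive mass theorem applies. Using Bochner's formula on functions asymptotic to coordinates also recalls the proof that the mass is nonnegative when $\Ric\ge0$ (see \cite{Ba}). What we have not seen elsewhere is the choice of an eigenfunction that changes sign, with Lee's estimate read off along its zero set at infinity. There the undetermined part of $v$ does not contribute.

\section{Asymptotically AdS space-times}

This section fixes the definitions and reduces the stationary problem to a static one. As in \cite{Q2}, the boundary conditions are those of Ashtekar and Magnon \cite{AM}. A defining function on a manifold with boundary is positive in the interior and vanishes on the boundary with nonzero differential. Metrics are smooth in the interior.

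\begin{definition}\label{def}
A solution $(Y^{n+1},g)$ of \eqref{vac} is \emph{asymptotically AdS} if
\begin{enumerate}
\item $Y$ is the interior of a connected manifold $\bar Y$ with boundary $\R\times S^{n-1}$, and for a smooth defining function $\Omega$ the tensor $\bar g=\Omega^2g$ extends to a $C^2$ Lorentz metric on $\bar Y$;
\item $\bar g$ induces $-dt^2+d\sigma_0$ on the boundary.
\end{enumerate}
It is \emph{strictly stationary} if it has an everywhere time-like Killing field $X$ such that
\begin{enumerate}
\setcounter{enumi}{2}
\item $X$ extends to a $C^2$ field on $\bar Y$ which equals $\partial_t$ on the boundary;
\item $X$ generates a free and proper action of $\R$ on $\bar Y$ with compact quotient.
\end{enumerate}
\end{definition}

\begin{remark}
This includes the setting of \cite{Q2}. There the completion is $C^k$, with $k$ large enough to expand the metric to order $n$, and (2) is required up to a conformal factor. Any $k\ge3$ gives (1)--(3). Indeed, $X$ is a conformal Killing field of $\bar g$, so along curves its $2$-jet solves a linear ODE with coefficients continuous up to the boundary. Hence $X$ is $C^2$ on $\bar Y$. The conformal factor can be absorbed into $\Omega$, and using the new $\Omega$ as a coordinate costs one derivative of $\bar g$.

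Condition (4) is a standing convention in \cite{Q2}, where compactness is used tacitly. Without it, the exterior of a Schwarzschild--AdS black hole would be a counterexample.
\end{remark}

By (4), $\bar Y$ is a principal $\R$-bundle. So the sphere $\{t=0\}$ in its boundary bounds a compact cross-section $\bar\Sigma$, which we may take to be smooth. Let $\Sigma$ be its interior. The flow of $X$ identifies $Y$ with $\R\times\Sigma$ so that $X=\partial_t$ and
\begin{equation}\label{stat}
g=-N^2(dt+A)^2+h .
\end{equation}
Here $N>0$ is a function, $A$ a $1$-form and $h$ a Riemannian metric on $\Sigma$. Put $\rho=\Omega|_{\bar\Sigma}$ and $\bar h=\rho^2h$. On $T\bar\Sigma$ we have
\[
(\rho N)^2=-\bar g(X,X),\qquad A=\frac{\bar g(X,\cdot)}{\bar g(X,X)},\qquad \bar h=\bar g+(\rho N)^2A\otimes A .
\]
Thus $\rho N$, $A$ and $\bar h$ are $C^2$ on $\bar\Sigma$, with $\rho N$ positive and $\bar h$ positive definite. On the boundary,
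\begin{equation}\label{bc}
\rho N=1,\qquad \bar h|_{TS^{n-1}}=d\sigma_0,\qquad A|_{TS^{n-1}}=0 .
\end{equation}

Let $F=dA$. We need one of the standard reduced field equations (see \cite{CD}):
\begin{equation}\label{twist}
\nabla^i(N^3F_{ij})=0\quad\text{on }(\Sigma,h).
\end{equation}
To derive it, let $\omega=g(X,\cdot)=-N^2(dt+A)$. Since $X$ is Killing and $g$ is Einstein, the divergence of $d\omega$ is a multiple of $X$, so its contravariant spatial components vanish. Substituting $\sqrt{-\det g}=N\sqrt{\det h}$ and $(d\omega)^{ij}=-N^2F^{ij}$ gives \eqref{twist}.

\begin{lemma}\label{lich}
The form $A$ is closed.
\end{lemma}

\begin{proof}
Near the boundary let $\xi=\bar\nabla\rho/|\bar\nabla\rho|^2$, computed with $\bar h$. Its flow gives $C^2$ collar coordinates $(\rho,\theta^a)$ in which $\partial_\rho=\xi$ is normal to the level spheres of $\rho$. Choose $f\in C^2(\bar\Sigma)$ equal to $\int_0^\rho A(\xi)\,d\rho$ near the boundary, and set $B=A-df$. Then $B$ is $C^1$ and $dB=F$. For small $\rho$ we have $B(\partial_\rho)=0$, so $F_{\rho a}=\partial_\rho B_a$. By \eqref{bc}, $B=0$ at $\rho=0$.

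By \eqref{twist}, $\nabla^i(N^3F_{ij}B^j)=\frac12N^3F_{ij}F^{ij}$. The outer normal of $\{\rho\ge\epsilon\}$ is $-\xi/|\xi|_h$. So for small $\epsilon>0$ the divergence theorem gives
\begin{equation}\label{energy}
0\le\frac12\int_{\{\rho\ge\epsilon\}}N^3F_{ij}F^{ij}
=-\epsilon^{1-n}\int_{S^{n-1}}q^{ab}B_a\,\partial_\rho B_b\,\Big|_{\rho=\epsilon}.
\end{equation}
Here $q^{ab}=(\rho N)^3|\xi|_{\bar h}^{-1}J\,\bar h^{ab}$, where $J$ is the ratio of the $\bar h$-area element of the level sphere to the round one. The tensor $q$ is $C^1$ and positive definite up to $\rho=0$.

Let $I(\rho)=\int_{S^{n-1}}q^{ab}B_aB_b\ge0$. By \eqref{energy},
\[
I'(\rho)\le\int_{S^{n-1}}(\partial_\rho q^{ab})B_aB_b\le C\,I(\rho),\qquad I(0)=0 .
\]
Hence $I=0$ for small $\rho$, that is, $B=0$ near the boundary. The right side of \eqref{energy} therefore vanishes for all small $\epsilon$, and so $F=0$.
\end{proof}

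Thus $g$ is locally of the form \eqref{split}, and \eqref{vac} reduces to \eqref{static}. We record the boundary behavior found above.

\begin{definition}\label{triple}
A solution $(\Sigma^n,h,N)$ of \eqref{static} has \emph{round infinity} if $\Sigma$ is the interior of a compact connected manifold $\bar\Sigma$ with boundary $S^{n-1}$ and, for a smooth defining function $\rho$,
\begin{enumerate}
\item $\rho N$ extends to a positive $C^2$ function equal to $1$ on the boundary;
\item $\rho^2h$ extends to a $C^2$ metric which induces $d\sigma_0$ on the boundary.
\end{enumerate}
\end{definition}

To finish the proof of Theorem \ref{thm1} it remains to show that $A$ is exact. This will follow once we know that $\Sigma$ is diffeomorphic to $\R^n$.

\section{Static asymptotically AdS space-times}

Let $(\Sigma,h,N)$ be a solution of \eqref{static} with round infinity. Until the proof of Theorem \ref{thm2} we assume $n\ge3$. Following \cite{Wa1}, consider
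\[
M=S^1\times\Sigma,\qquad g_+=N^2dt^2+h,
\]
and denote the Laplacian of $g_+$ by $\Delta_+$. The equations \eqref{static} say exactly that $\Ric[g_+]=-ng_+$. The metric $\rho^2g_+$ is $C^2$ up to the boundary, where it induces $\hat g=dt^2+d\sigma_0$. We use the standard expansion of such metrics.

\begin{theorem}[{\cite{FG}, \cite[\S2]{G}, \cite[Theorem A]{CDLS}}]\label{fg}
Let $g_+$ be a Riemannian metric with $\Ric[g_+]=-ng_+$ on the interior of a compact manifold $\bar M^{n+1}$, $n\ge3$. Assume that, for a smooth defining function $\rho$, the metric $\rho^2g_+$ is $C^2$ on $\bar M$ and induces a smooth metric $\hat g$ on $\partial M$. Then there is a collar $[0,\epsilon)\times\partial M$, $C^1$ up to the boundary and equal to the identity there, in which $g_+=s^{-2}(ds^2+g_s)$ and
\[
g_s=\hat g+\sum_{0<2j<n}g^{(2j)}s^{2j}+\kappa\,s^n\log s+g^{(n)}s^n+O(s^{n+1/2}).
\]
The coefficients are smooth, and $g^{(2j)}$, $\kappa$ and $\tr_{\hat g}g^{(n)}$ depend only on $\hat g$. The bound on the remainder persists under differentiation by $s\partial_s$ and along $\partial M$.
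\end{theorem}

This is a statement about a neighborhood of infinity only. For a sufficiently differentiable completion, as used in \cite{Wa1,Q2}, it is the Taylor series computation of \cite{FG,G}. The regularity theorem of \cite{CDLS} serves only to admit $C^2$ completions.

\begin{lemma}\label{exp}
Put $s=2e^{-r}$. There is a symmetric $2$-tensor $\tau$ on $S^{n-1}$, with trace $\mu=\tr_{d\sigma_0}\tau$, such that near infinity
\begin{align}
h&=dr^2+\sinh^2r\,\big(d\sigma_0+s^n\tau+O(s^{n+1/2})\big),\label{h}\\
N&=\cosh r\,\big(1-\tfrac12\mu s^n+O(s^{n+1/2})\big),\label{N}\\
\Delta_+r&=\tanh r+(n-1)\coth r+O(s^{n+2}).\label{H}
\end{align}
The expansions \eqref{h} and \eqref{N} may be differentiated in $r$ and along $S^{n-1}$.
\end{lemma}

\begin{proof}
We first check that $s$ is independent of $t$. Let $s'$ be a translate of $s$ in $t$. Then $|\nabla\log s'|=|\nabla\log s|=1$. Also $s'/s\to1$ at infinity, because $s/\rho\to1$. Along a gradient line of $s$ running to infinity, $\log(s'/s)$ is therefore nondecreasing with limit $0$. So $s'\le s$, and $s'=s$ by symmetry. It follows that the collar is the product of $S^1$ with a collar of $\Sigma$.

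The hyperbolic metric $\cosh^2r\,dt^2+g_H$ has the same $\hat g$. For it, $g_s$ is
\[
g_s^0=(1+s^2/4)^2dt^2+(1-s^2/4)^2d\sigma_0 .
\]
By Theorem \ref{fg}, $g_s-g_s^0=s^nT+O(s^{n+1/2})$ with $T$ trace-free. Writing $T=-\mu\,dt^2+\tau$ gives \eqref{h} and \eqref{N}.

Let $K$ be the shape operator of the level sets of $r$ in $M$, so that $\Delta_+r=\tr K$. Let $K_0=\operatorname{diag}(\tanh r,\coth r,\dots,\coth r)$ be the shape operator in the hyperbolic metric. Both satisfy the Riccati equation $\partial_r\tr K+\tr K^2=n$. Since $K-K_0=O(s^n)$ and $K_0=\mathrm{Id}+O(s^2)$, the function $\eta=\tr(K-K_0)$ satisfies
\[
\partial_r\eta+2\eta=O(s^{n+2}).
\]
Thus $\partial_r(e^{2r}\eta)=O(e^{-nr})$, and $e^{2r}\eta\to0$ because $n>2$. Integrating from infinity gives \eqref{H}.
\end{proof}

We now come to the step that replaces the positive mass theorem. It is modelled on the space-like coordinates of the hyperboloid in Minkowski space, which satisfy $\nabla^2v=vg_+$ and $|\nabla v|^2=1+v^2$.

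\begin{proof}[Proof of Lemma \ref{key}]
In this proof $\nabla$ and norms refer to $g_+$. Fix a unit vector $e\in\R^n$. Let $x(\theta)=\langle e,\theta\rangle$ on $S^{n-1}$, and let $Dx=e-x\theta$ be its gradient in the round metric. Then
\[
\Delta_{d\sigma_0}x=-(n-1)x,\qquad d\sigma_0(Dx,Dx)=1-x^2 .
\]
Let $v_0$ be a smooth function on $M$ equal to $x\sinh r$ near infinity, and put $L=\Delta_+-(n+1)$.

\smallskip
\emph{Step 1: there is a solution $v=v_0+w$ of $Lv=0$ with}
\begin{equation}\label{w}
|w|+|\nabla w|=O(s^{n+1/2}).
\end{equation}
Near infinity $\Delta_+=\partial_r^2+(\Delta_+r)\partial_r+s^2\Delta_{g_s}$. By \eqref{h} and \eqref{N},
\[
s^2\Delta_{g_s}x=-\frac{(n-1)x}{\sinh^2r}+O(s^{n+2}).
\]
Together with \eqref{H} this gives
\[
Lv_0=x\Big(2\sinh r+(n-1)\frac{\cosh^2r-1}{\sinh r}-(n+1)\sinh r\Big)+O(s^{n+1})=O(s^{n+1}).
\]
Let $\beta=n+\frac12$. If $r_0$ is large, then on $\{r\ge r_0\}$
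\[
Ls^\beta=(\beta^2-\beta\Delta_+r-n-1)s^\beta=\big(-\tfrac n2-\tfrac34+o(1)\big)s^\beta\le-s^\beta .
\]

For $R>r_0$ solve $Lw_R=-Lv_0$ on the compact domain $M\setminus\{r>R\}$, with $w_R=0$ on its boundary. The maximum principle gives $|w_R|\le\sup_M|Lv_0|/(n+1)$. So there is a constant $C$, independent of $R$, such that $|w_R|\le Cs^\beta$ on $\{r=r_0\}$ and $|Lv_0|\le Cs^\beta$ on $\{r\ge r_0\}$. Then $L(Cs^\beta\pm w_R)\le0$ on $\{r_0\le r\le R\}$, and the maximum principle gives $|w_R|\le Cs^\beta$ there.

By interior elliptic estimates, a subsequence of the $w_R$ converges as $R\to\infty$ to a smooth solution of $Lw=-Lv_0$ with $w=O(s^\beta)$. Near a point with $s=s_1$, dilate the collar coordinates by $1/s_1$. In these coordinates $L$ is uniformly elliptic, with coefficients bounded in $C^1$, on a ball of fixed size. The interior gradient estimate therefore gives \eqref{w}.

\smallskip
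\emph{Step 2: the function $Q=|\nabla v|^2-v^2-1$ is nonpositive.}
Since $\Ric[g_+]=-ng_+$ and $\Delta_+v=(n+1)v$, Bochner's formula gives
\[
\tfrac12\Delta_+|\nabla v|^2=|\nabla^2v|^2+|\nabla v|^2,
\qquad\text{while}\qquad
\tfrac12\Delta_+v^2=(n+1)v^2+|\nabla v|^2 .
\]
Subtracting, we obtain Lee's identity
\begin{equation}\label{lee}
\tfrac12\Delta_+Q=|\nabla^2v-vg_+|^2\ge0 .
\end{equation}
On the other hand, \eqref{h} gives
\[
|\nabla v_0|^2-v_0^2=x^2+(1-x^2)-s^n\tau(Dx,Dx)+O(s^{n+1/2}).
\]
Since $|v_0|+|\nabla v_0|=O(1+|x|/s)$, it follows from \eqref{w} that
\begin{equation}\label{Q}
Q=-s^n\tau(Dx,Dx)+O\big(s^{n+1/2}+|x|\,s^{n-1/2}\big).
\end{equation}
In particular $Q\to0$ at infinity. By \eqref{lee} and the maximum principle, $Q\le0$ on $M$.

\smallskip
\emph{Step 3: evaluation on the equator.}
Let $\theta\in S^{n-1}$, and take for $e$ any unit vector tangent to the sphere at $\theta$. Then $x(\theta)=0$ and $Dx(\theta)=e$. Letting $s\to0$ with $\theta$ fixed, we find from \eqref{Q} that
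\[
\tau_\theta(e,e)=-\lim_{s\to0}s^{-n}Q\ge0 .\qedhere
\]
\end{proof}

The opposite inequality is Wang's identity \cite{Wa1}, whose proof we include. From here on $\nabla$ refers to $h$.

\begin{lemma}\label{wang}
The tensor $E=\Ric[h]+(n-1)h=N^{-1}\nabla^2N-h$ satisfies
\begin{equation}\label{mass}
\int_\Sigma N|E|^2=-\frac{n(n-2)}2\int_{S^{n-1}}\mu .
\end{equation}
\end{lemma}

\begin{proof}
Since $\Delta N=nN$, the tensor $E$ is trace-free. So $h$ has constant scalar curvature, and $\dv E=0$ by the contracted Bianchi identity. Hence
\[
\dv\big(E(\nabla N,\cdot)\big)=\langle E,\nabla^2N\rangle=N|E|^2 .
\]
From \eqref{N} and $\partial_r=-s\partial_s$ we get
\[
N=\cosh r-\tfrac12\mu s^{n-1}+O(s^{n-1/2}),\qquad
\partial_rN=\sinh r+\tfrac{n-1}2\mu s^{n-1}+O(s^{n-1/2}).
\]
The tangential part of $\nabla N$ has length $O(s^n)$. Therefore
\[
|\nabla N|^2-N^2=-1+n\mu s^{n-2}+O(s^{n-3/2}),
\]
and this expansion may be differentiated. It follows that
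\[
E(\nabla N,\partial_r)=\frac1{2N}\,\partial_r\big(|\nabla N|^2-N^2\big)
=-\frac{n(n-2)}2\,\mu s^{n-1}+O(s^{n-1/2}).
\]
The area element of the sphere $\{r=R\}$ in $\Sigma$ is $s^{1-n}(1+o(1))$ times the round one. Apply the divergence theorem on $\Sigma\setminus\{r>R\}$ and let $R\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
If $n\ge3$, Lemma \ref{key} gives $\mu\ge0$, so $E=0$ by \eqref{mass}. If $n=2$, then $E$ is trace-free and a multiple of $h$, so again $E=0$. In either case
\begin{equation}\label{obata}
\nabla^2N=Nh .
\end{equation}

We conclude with the classical argument of Obata \cite{Ob}. By Definition \ref{triple}, $h$ is complete and $N\to\infty$ at infinity. So $N$ attains a minimum $c>0$ at some point $p$. Along any unit speed geodesic $\gamma(\ell)$ from $p$, equation \eqref{obata} gives $N(\gamma(\ell))=c\cosh\ell$. Applied to minimizing geodesics, this shows that $N=c\cosh\operatorname{dist}(p,\cdot)$. Hence every geodesic from $p$ minimizes for all time, and $\exp_p$ is a diffeomorphism.

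Write $h=d\ell^2+h_\ell$ in polar coordinates about $p$. The tangential part of \eqref{obata} is $\partial_\ell h_\ell=2\coth\ell\;h_\ell$, and $\ell^{-2}h_\ell\to d\sigma_0$ as $\ell\to0$. Thus $h_\ell=\sinh^2\ell\,d\sigma_0$, and $h$ is the hyperbolic metric.

It remains to find $c$. In the metric $N^{-2}h$, the level spheres of the defining function $1/N$ have area $(c^{-1}\tanh\ell)^{n-1}|S^{n-1}|$. By Definition \ref{triple} this tends to $|S^{n-1}|$ as $\ell\to\infty$. So $c=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
By Section 2, $g$ has the form \eqref{stat}, where $dA=0$ and $(\Sigma,h,N)$ solves \eqref{static} with round infinity. We have just shown that such a triple is $(\R^n,g_H,\cosh r)$. In particular $A=d\phi$ for a function $\phi$ on $\Sigma$. Replacing $t$ by $t+\phi$ turns \eqref{stat} into \eqref{split}, which is the metric \eqref{ads}, with $X=\partial_t$.
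\end{proof}

\end{document}
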